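# Algorithms for Exact Thresholds in Concurrent Games: Probabilistic ATL\* Is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probabilistic alternating-time temporal logic (PATL) asks whether a coalition has a strategy under which the probability of a property meets a threshold, whatever the other agents do. In a concurrent game the value does not answer this question when it equals the threshold. An optimal strategy may not exist, and a strategy may do strictly better than the value against every single strategy of the opponents. For this reason the decidability of model checking has remained open. We prove that model checking is decidable, in PSPACE for PATL and in 2EXPSPACE for PATL\*. The bounds hold whether the members of a coalition randomise jointly or individually, and whether or not past moves are observed.

The proof characterises, for every bounded prefix-independent Borel payoff, the states from which a coalition can attain the value and the states from which it can beat it. For parity and long-run average payoffs, we compute both sets in polynomial space, by refinement procedures whose tests are sentences in the theory of real closed fields.

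## 1. Introduction

Alternating-time temporal logic describes what a coalition of agents can enforce [1]. Its probabilistic versions PATL and PATL\* [12] describe what a coalition can enforce with a given probability, and they underlie the specification languages used for stochastic games in practice [19]. The formula $\langle\!\langle C\rangle\!\rangle \mathrm P_{>q}\,\psi$ says that coalition $C$ has a strategy under which $\psi$ has probability greater than $q$, against every strategy of the other agents.

The natural way to check such a formula is to compare $q$ with the value of the game. When the two are equal, the comparison is inconclusive.

As an example, take the game of hide-or-run [14]. In each round a runner hides or runs, and a thrower waits or throws her only snowball. If he hides and she waits, the round is repeated. If he runs as she throws, he is hit and never gets home. In the other two cases he gets home. By running with a small probability in each round he gets home with probability close to 1, so the value of "never home" is 0. Yet if she throws with probability $4^{-n}$ in round $n$, then "never home" has positive probability against every strategy of the runner. Thus the runner cannot attain his value, and the thrower can beat hers.

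We consider two kinds of coalitions:

- *Shared randomisation.* The coalition draws its joint move from an arbitrary distribution.
- *Individual randomisation.* The members draw their moves independently. This is the setting of individually randomised ATL (IRATL) [8].

Asadi, Brice and Henzinger [2] recently recorded the decidability of model checking on concurrent games as open, both for PATL and for IRATL. We settle the question for both kinds of coalitions, and for arbitrary LTL path formulas.

**Attaining and beating the value.** Call a strategy *optimal* if it yields at least the value against every opponent strategy, and *strictly optimal* if it yields more than the value against every opponent strategy. Our first result characterises the states that admit such strategies, for every bounded prefix-independent Borel payoff. Each of the two sets is determined by a qualitative condition on a derived game (Theorem 4.5).

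**Algorithmic results.** The characterisation leads to the following bounds.

1. *Optimal and strictly optimal strategies.* For parity and long-run average payoffs, the existence of either kind of strategy is decidable in PSPACE. So are the strict and the non-strict threshold problems (Theorem 5.2).
2. *Model checking.* Model checking is in PSPACE for PATL and in 2EXPSPACE for PATL\*. A formula may mix the two kinds of coalitions (Theorem 5.3).

Our method shares two tools, pure moves and the theory of the reals, with the work of Chatterjee, de Alfaro, Majumdar and Raman on game metrics [11]. They restrict one side of a one-step comparison to pure moves, which turns a quantifier over distributions into a finite conjunction. They then express fixpoints by sentences over the reals with boundedly many alternations, and obtain exact relations by refinement, with one sentence per test. Our algorithms have a similar form, for a different question. Here pure moves also give the opponent a finite set of options, which splits definably into options that concede nothing and options that concede a positive amount. Our derived games are built from this split.

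Several special cases were known. For two players and parity objectives, the thresholds 0 and 1 are treated in [13]. Bordais, Bouyer and Le Roux compute the states with an optimal strategy in two-player reachability games [6], and characterise subgame-optimal strategies for prefix-independent objectives [7]. Lemma 4.1 and Proposition 4.3 extend ideas from those two papers. The restriction to locally optimal moves appears earlier, in [18] and [10]. Reachability for individually randomising coalitions is studied in [8]. The paper [2] treats one of the threshold problems needed for PATL, and we claim no priority for the cases it covers.

The tools of Section 3 adapt known arguments, which we credit there. The main new step is Proposition 4.4, on strictly optimal strategies. Its difficulty is that the coalition may be unable to see when the opponent has conceded something.

## 2. Definitions

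**Valuations.** Let $S$ be a finite set of states. A *valuation* is a vector $u\in\mathbb R^S$, with the maximum norm $\|u\|$ and the pointwise order. For a distribution $\mu$ on $S$ we write $\mu\cdot u=\sum_t\mu(t)u(t)$. A *history* is an element $h$ of $S^+$, and $\mathrm{last}(h)$ is its last state. A *play* is an element $s_0s_1\dots$ of $S^\omega$. For a function $z$ on histories, $z(h\,\cdot)$ is the valuation $t\mapsto z(ht)$. We write $a^+=\max(a,0)$.

**Game structures.** A *game structure* consists of:

- a finite set of agents, and a finite set $S$ of states labelled by propositions;
- a finite nonempty set of moves for each agent at each state;
- an explicit table giving a rational distribution $\delta(s,a)$ on $S$ for each state $s$ and joint move $a$.

**Moves and strategies.** A *mixed move* of a coalition $C$ is a distribution on its joint moves. Under shared randomisation every distribution is allowed. Under individual randomisation only product distributions are allowed. A *strategy* of $C$ assigns an allowed mixed move to every history.

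Histories contain states only. If all past moves are to be observed, we record the last joint move in the state, at polynomial cost. Our results therefore cover both conventions.

**Offer games.** An *offer* is a finite nonempty set of distributions on $S$. An *offer game* assigns to every state $s$ a nonempty family $\mathcal O(s)$ of offers. The family may be infinite, and it need not be closed. A *strategy* $\sigma$ of the *controller* selects an offer $\sigma(h)\in\mathcal O(\mathrm{last}(h))$ at every history. A *reply* $\tau$ to $\sigma$ selects a distribution $\tau(h)\in\sigma(h)$, from which the next state is drawn. We define
$$\mathrm{Pre}\,u(s)=\sup_{D\in\mathcal O(s)}\ \min_{\mu\in D}\mu\cdot u,\qquad 
\mathrm{Pre}^*u(s)=\inf_{D\in\mathcal O(s)}\ \max_{\mu\in D}\mu\cdot u .$$
Both operators are monotone and nonexpansive. They are dual, in that $\mathrm{Pre}^*u=1-\mathrm{Pre}(1-u)$.

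A coalition $C$ defines an offer game. Each allowed mixed move $x$ at $s$ gives the offer
$$\{\delta(s,x,b): b\text{ is a pure joint move of the other agents}\}.$$
Pure moves suffice for the other agents, for the following reason. Given any strategy of theirs, draw its moves at all histories independently in advance. This writes the law of the play as an average of the laws given by replies. Hence an expectation is $\ge q$ (or $>q$) against all their strategies if and only if it is $\ge q$ (or $>q$) against all replies.

**Payoffs and values.** A *payoff* is a bounded Borel function $f$ on plays that is unchanged when a finite prefix is deleted. An *objective* is a set $W$ of plays whose indicator is a payoff. The *value* is
$$\mathrm{val}_f(s)=\sup_\sigma\inf_\tau\mathbb E_s^{\sigma,\tau}f .$$
Write $v=\mathrm{val}_f$. For a strategy $\sigma$, let $g_\sigma(h)$ be the infimum over replies of the expected payoff when the play is continued from $h$. Replies can be chosen separately after different successors, so
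$$g_\sigma(h)=\min_{\mu\in\sigma(h)}\mu\cdot g_\sigma(h\,\cdot),\qquad g_\sigma(h)\le v(\mathrm{last}(h)).\tag{1}$$
It follows that $v\le\mathrm{Pre}\,v$. Making one offer and then playing nearly optimally gives the reverse inequality, so $v=\mathrm{Pre}\,v$.

A strategy is *optimal* from $s$ if $\mathbb Ef\ge v(s)$ for all replies. It is *strictly optimal* if $\mathbb Ef>v(s)$ for all replies. Let $\mathrm{Opt}\supseteq\mathrm{Str}$ be the sets of states that admit such strategies. Then
$$\begin{aligned}
\exists\sigma\,\forall\tau:\ \mathbb E_s^{\sigma,\tau} f\ge q&\iff v(s)>q,\ \text{ or }\ v(s)=q\text{ and }s\in\mathrm{Opt},\\
\exists\sigma\,\forall\tau:\ \mathbb E_s^{\sigma,\tau} f> q&\iff v(s)>q,\ \text{ or }\ v(s)=q\text{ and }s\in\mathrm{Str}.
\end{aligned}\tag{2}$$

Two kinds of payoff concern us. A *parity* objective colours the states by $1,\dots,d$ and asks that the largest colour seen infinitely often be even. An *average* payoff is the lower limit, or the upper limit, of $\frac1n\sum_{i<n}r(s_i)$ for a reward valuation $r$.

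### 2.1 Probabilistic ATL

**Syntax.** The state formulas $\varphi$ and path formulas $\psi$ of PATL\* are
$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\langle\!\langle C\rangle\!\rangle\mathrm P_{\bowtie q}\,\psi,\qquad 
\psi::=\varphi\mid\neg\psi\mid\psi\wedge\psi\mid\mathsf X\psi\mid\psi\,\mathsf U\,\psi .$$
Here $p$ is a proposition, $q$ is rational, and ${\bowtie}\in\{<,\le,\ge,>\}$. Each coalition is marked as shared or individual. In PATL, the path formulas are $\mathsf X\varphi$, $\varphi\,\mathsf U\,\varphi$ and their negations.

**Semantics.** Path formulas are read as in LTL. A state satisfies $\langle\!\langle C\rangle\!\rangle\mathrm P_{\bowtie q}\,\psi$ if $C$ has a strategy from that state such that $\Pr(\psi)\bowtie q$ for all strategies of the other agents.

## 3. Values of Parity and Average Payoff Games

The derived games of Section 4 are not finite concurrent games, so the classical theorems on values do not apply to them as stated. In this section we prove the versions we need for offer games. We first obtain guarantees that hold along every play, and then express parity and average values as limits of discounted values.

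**Promises.** Write $c\prec c'$ if $c=0$ or $c<c'$. Let $\Psi$ be $\mathrm{Pre}$ or $\mathrm{Pre}^*$, and let $W$ be an objective. A *$(\Psi,W)$-promise from $(s,c)$* is a map $z$ from the histories starting at $s$ to $[0,1]$, with $z(s)=c$, such that:

- (P1) $z(h)\prec\Psi(z(h\,\cdot))(\mathrm{last}(h))$ for all $h$;
- (P2) if $z(h)=0$, then $z(ht)=0$ for all $t$;
- (P3) every play along which $z$ stays positive is in $W$.

Condition (P3) has no exceptional null set. This will be essential in Proposition 4.4.

For $\Psi=\mathrm{Pre}$, condition (P1) provides at each history an offer $D$ with $\mu\cdot z(h\,\cdot)\ge z(h)$ for all $\mu\in D$. We say that $D$ *keeps* the promise. If the controller always keeps it, then $z$ is a submartingale under every reply. By (P2), it then stays positive with probability at least $c$.

For $\Psi=\mathrm{Pre}^*$, every offer contains some $\mu$ with $\mu\cdot z(h\,\cdot)\ge z(h)$. So every strategy has a reply under which $z$ stays positive with probability at least $c$.

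The next lemma is Martin's argument for Blackwell games [21]. We use his theorem that perfect-information games with Borel winning sets, over arbitrary sets of moves, are determined [20]. We write $\overline W$ for the complement of $W$.

**Lemma 3.1.** *Let $c\in[0,1]$. If $c\prec\mathrm{val}_W(s)$, there is a $(\mathrm{Pre},W)$-promise from $(s,c)$. If $c\prec1-\mathrm{val}_W(s)$, there is a $(\mathrm{Pre}^*,\overline W)$-promise from $(s,c)$.*

*Proof.* For $c=0$ take $z=0$. Let $0<c<1$, and consider the following game, started at $(s,c)$. At a position $(h,c')$, player I names $u\in[0,1]^S$ with $c'<\Psi u(\mathrm{last}(h))$. Player II names $t$ with $u(t)>0$, and the game moves to $(ht,u(t))$. A player who cannot move loses. Player I wins an infinite run if its sequence of states is in $W$.

A winning strategy of I, extended by zeros, is a $(\Psi,W)$-promise from $(s,c)$.

Suppose instead that II has a winning strategy. Let $\Psi^*$ be the dual of $\Psi$. We construct $(\Psi^*,\overline W)$-promises with initial values arbitrarily close to $1-c$. Fix a small $\eta>0$ and put $\eta_n=\eta2^{-n}$. We call certain histories $h$ *live*, and attach to each a partial run that follows the strategy of II and ends at a position $(h,c(h))$. The history $s$ is live, with $c(s)=c$.

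Let $h$ be live, of length $n$. Let $w(t)$ be the infimum of $u(t)$ over the legal next moves $u$ that II answers by $t$, with $\inf\emptyset=1$. We claim that
$$\Psi w(\mathrm{last}(h))\le c(h).$$
Otherwise $u=(w-\varepsilon)^+$ is legal for some $\varepsilon>0$. The answer $t$ to this move has $u(t)>0$, hence $u(t)<w(t)$, contradicting the definition of $w$.

If $t$ answers some move, choose such a move with $u(t)\le w(t)+\eta_n$. This makes $ht$ live, with $c(ht)=u(t)$. On histories that are not live, put $c(\cdot)=1$. Then $\Psi(c(h\,\cdot))(\mathrm{last}(h))\le c(h)+\eta_n$ for live $h$.

Define $z(h)=(1-c(h)-3\eta_{|h|})^+$. For live $h$ of length $n$,
$$\Psi^*(z(h\,\cdot))(\mathrm{last}(h))\ \ge\ 1-c(h)-\eta_n-3\eta_{n+1}\ >\ 1-c(h)-3\eta_n ,$$
which gives (P1). Set $z$ to zero after its first zero, to obtain (P2). A play along which $z$ stays positive is live throughout, so it comes from a run won by II. This gives (P3).

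For $(\mathrm{Pre},W)$, a win for II therefore implies $\mathrm{val}_W(s)\le c$. For $(\mathrm{Pre}^*,\overline W)$, it implies $\mathrm{val}_W(s)\ge1-c$. Under the respective hypotheses, player I wins. ∎

For finite concurrent games, the following zero-one law goes back to [9]; see also [7].

**Corollary 3.2.** *If $\mathrm{val}_W>0$ at all states, the controller wins $W$ almost surely from every state. If $\mathrm{val}_W<1$ at all states, then from every state, every strategy has a reply with $\Pr(W)=0$.*

*Proof.* For the first assertion, take $c>0$ below all the values. Keep a promise from $(s,c)$. Whenever the current promise vanishes, at a state $t$, start a new one from $(t,c)$. Each promise stays positive forever with conditional probability at least $c$, so almost surely one of them does. Then a suffix of the play is in $W$, and hence so is the play. The second assertion follows in the same way from $(\mathrm{Pre}^*,\overline W)$-promises. ∎

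**Parity payoffs.** Let $S_k$ be the set of states of colour $k$, and $S_{>k}$ the set of states of larger colour. For $g\in[0,1]^{S_{>k}}$ we define a valuation $F_k(g)$ that extends $g$. Put $F_0(g)=g$. For $k\ge1$, let
$$T_g(y)=\mathrm{Pre}\big(F_{k-1}(g,y)\big)\big|_{S_k}\qquad(y\in[0,1]^{S_k}).$$
Put $F_k(g)=F_{k-1}(g,y^*)$, where $y^*$ is the least fixpoint of $T_g$ for odd $k$ and the greatest for even $k$. These fixpoints are the limits of the iterates from $0$ and from $1$. By induction, each $F_k$ is therefore monotone and nonexpansive. The map $F_d$ has no argument.

For finite concurrent games, the next two lemmas are due to [16] and [15] respectively.

**Lemma 3.3.** *The value of the parity objective $W$ is $F_d$.*

*Proof.* We prove the following by induction on $k$. If $c\prec F_k(g)(s)$, there is a map $z$ with $z(s)=c$, defined on histories up to their first visit to $S_{>k}$, such that:

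- (P1) and (P2) hold before that visit;
- $z\prec g(t)$ if the visit occurs at $t$;
- (P3) holds for the plays that avoid $S_{>k}$.

For $k=0$ there is nothing to prove. For odd $k$, let $y_0=0$ and $y_j=T_g(y_{j-1})$. For even $k$, let $y_j=y^*$ for all integers $j$. By continuity, $c\prec F_{k-1}(g,y_j)(s)$ for some $j$. Follow the map that the induction hypothesis gives for $(g,y_j)$.

Suppose it reaches a history $h$ ending at $t\in S_k$, with $z(h)>0$. Then $z(h)<y_j(t)$. In particular $j\ge1$ if $k$ is odd. Since $y_j=T_g(y_{j-1})$, the choice
$$z(h\,\cdot)=\big(F_{k-1}(g,y_{j-1})-\eta\big)^+$$
satisfies (P1) for small $\eta>0$. From each successor, continue with the induction hypothesis for $(g,y_{j-1})$. After a zero, continue with zeros.

Consider a play that avoids $S_{>k}$ and along which $z$ stays positive. If it visits $S_k$ infinitely often, then $k$ is even, because for odd $k$ the index $j$ would run out. So the play is in $W$. Otherwise a suffix of it is in $W$ by the induction hypothesis.

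The case $k=d$ gives $\mathrm{val}_W\ge F_d$. Now $1-F_d$ is the same nested fixpoint for $\mathrm{Pre}^*$, with odd and even exchanged. The same argument yields $(\mathrm{Pre}^*,\overline W)$-promises, so $\mathrm{val}_W\le F_d$. ∎

Let $e_k=1$ for even $k$ and $e_k=0$ for odd $k$. For $\lambda\in(0,1)^d$, let $v_\lambda$ be the unique solution of the contracting system
$$u(s)=\lambda_ke_k+(1-\lambda_k)\,\mathrm{Pre}\,u(s)\qquad(s\in S_k,\ 1\le k\le d).\tag{3}$$
A statement holds *for separated $\lambda$* if it holds for all small $\lambda_d$, for all small $\lambda_{d-1}$ (depending on $\lambda_d$), and so on down to $\lambda_1$.

**Lemma 3.4.** *For every $\eta>0$, we have $\|v_\lambda-\mathrm{val}_W\|\le\eta$ for separated $\lambda$.*

*Proof.* Define $F_k^\lambda$ in the same way as $F_k$, but using the unique fixpoint of
$$y\mapsto\lambda_ke_k+(1-\lambda_k)\,\mathrm{Pre}\big(F^\lambda_{k-1}(g,y)\big)\big|_{S_k}.$$
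These maps are nonexpansive, and $F_d^\lambda=v_\lambda$. We show by induction that $F_k^\lambda$ is uniformly close to $F_k$ for separated $(\lambda_1,\dots,\lambda_k)$.

Let $y(g,\lambda_k)$ be the fixpoint of $\lambda_ke_k+(1-\lambda_k)T_g$. For odd $k$ we have $(1-\lambda_k)T_g(y^*)\le y^*$, so $y(g,\lambda_k)\le y^*$. Every limit point of $y(g,\lambda_k)$ as $\lambda_k\to0$ is a fixpoint of $T_g$. Hence $y(g,\lambda_k)\to y^*$. The even case is dual. The convergence is uniform in $g$, because all these maps are nonexpansive in $g$.

Now fix a small $\lambda_k$. If $F_{k-1}^\lambda$ is uniformly within $\eta'$ of $F_{k-1}$, then the fixpoint that defines $F_k^\lambda(g)$ is within $\eta'/\lambda_k$ of $y(g,\lambda_k)$. By induction, $\eta'$ can be made arbitrarily small. Lemma 3.3 completes the proof. ∎

**Average payoffs.** For $\lambda>0$, let $v_\lambda$ now denote the unique solution of
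$$(1+\lambda)u=\lambda r+\mathrm{Pre}\,u .\tag{4}$$
Part (a) below is the argument of Mertens and Neyman [22]; compare [5, 23].

**Lemma 3.5.** *Suppose that $\mathrm{Pre}$ is semialgebraic, and let $f$ be the lower or the upper average of $r$.*

*(a) $\mathrm{val}_f=\lim_{\lambda\to0}v_\lambda$.*

*(b) If $\mathrm{val}_f\ge0$ at all states, the controller can ensure $f\ge0$ almost surely from every state.*

*(c) If $\mathrm{val}_f\le0$ at all states, then from every state, every strategy has a reply under which $f\le0$ almost surely.*

*Proof.* (a) Rescale $r$ to $[0,1]$. The bounded semialgebraic function $\lambda\mapsto v_\lambda$ has a convergent Puiseux expansion at $0$. So it has a limit $v_0$, and near $0$ it is a Lipschitz function of $\lambda^\alpha$ for some $\alpha\in(0,1]$.

Fix $\varepsilon\le1/4$ and a large $M$. Put $m_0=M$ and
$$\lambda_n=m_n^{-1-\alpha},\qquad \phi_n=v_{\lambda_n}(s_n),\qquad m_{n+1}=\max\big(M,\ m_n+r(s_n)-\phi_n+4\varepsilon\big).$$
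At time $n$ the controller makes an offer within $\varepsilon\lambda_n$ of the supremum in $\mathrm{Pre}\,v_{\lambda_n}(s_n)$. By (4), the conditional expectation of $v_{\lambda_n}(s_{n+1})-\phi_n$ is at least $\lambda_n(\phi_n-r(s_n)-\varepsilon)$.

Since $|m_{n+1}-m_n|\le2$, for large $M$ we have
$$\|v_{\lambda_{n+1}}-v_{\lambda_n}\|=O(m_n^{-1-\alpha-\alpha^2})\le\varepsilon\lambda_n,\qquad
\frac{m_n^{-\alpha}-m_{n+1}^{-\alpha}}{\alpha}\ge\lambda_n\big(r(s_n)-\phi_n+3\varepsilon\big).$$
Thus the bounded process $Z_n=\phi_n-m_n^{-\alpha}/\alpha$ has conditional expected increments at least $\varepsilon\lambda_n$. It converges almost surely, and $\mathbb EZ_\infty\ge Z_0\ge v_0(s_0)-\varepsilon$ for large $M$. Moreover $\sum\lambda_n<\infty$ almost surely, so $m_n\to\infty$ and $\phi_n\to Z_\infty$.

Eventually $m_{n+1}-m_n=r(s_n)-\phi_n+4\varepsilon$. Summing, and using $m_n\ge0$, shows that the lower average is at least $Z_\infty-4\varepsilon$. Its expectation is therefore at least $v_0(s_0)-5\varepsilon$.

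The same construction for $1-r$ and $\mathrm{Pre}^*$ gives, for every strategy, a reply under which the expected upper average is at most $v_0(s_0)+5\varepsilon$.

(b) Put $u_j=j\,v_{1/j}$. By (4) and (a),
$$r+\mathrm{Pre}\,u_j-u_j=v_{1/j}\ge-\varepsilon_j,\qquad\text{where }\varepsilon_j\to0 .$$
At time $n$, let $j=\lceil\log(n+2)\rceil$ and make an offer within $1/j$ of the supremum in $\mathrm{Pre}\,u_j(s_n)$. Then
$$r(s_n)\ge u_j(s_n)-u_j(s_{n+1})+\xi_n-\varepsilon_j-1/j,$$
where the $\xi_n$ are martingale differences of size $O(\log n)$. Over the first $n$ steps, the $u_j$ terms telescope to $O(\log^2n)$. By Azuma's inequality, the $\xi$ terms sum to $o(n)$ almost surely. So the lower average is almost surely nonnegative.

(c) Use the same $u_j$, and let the reply minimise $\mu\cdot u_j$. The inequalities reverse, and the upper average is almost surely nonpositive. ∎

## 4. Algorithms for Optimal and Strictly Optimal Strategies

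In this section we fix an offer game and an arbitrary payoff $f$, with value $v$. We first prove two lemmas. One shows what an optimal strategy must do, and the other gives a way to build one. We then derive refinement rules for $\mathrm{Opt}$ and for $\mathrm{Str}$.

Let $D$ be an offer at $s$.

- $D$ is *locally optimal* if $\mu\cdot v\ge v(s)$ for all $\mu\in D$.
- A distribution $\mu\in D$ is *tight* if $\mu\cdot v=v(s)$. We write $B(D)$ for the union of the supports of the tight distributions.
- For locally optimal $D$, the *gap* $\gamma(D)$ is the minimum of $\mu\cdot v-v(s)$ over the non-tight $\mu\in D$, or $1$ if there are none. It is positive because $D$ is finite.
- For $Y\subseteq S$, the offer $D$ is *$Y$-admissible* if it is locally optimal and $B(D)\subseteq Y$.

Given a strategy $\sigma$, a history $s_0\dots s_n$ is *binding* if $s_{i+1}\in B(\sigma(s_0\dots s_i))$ for all $i<n$. We use the two objectives
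$$W^{\ge}=\{f\ge\liminf_n v(s_n)\},\qquad W^{>}=\{f>\limsup_n v(s_n)\}.$$
Note that $W^>\subseteq W^\ge$.

**Lemma 4.1.** *Let $\sigma$ be optimal from $s$. At every binding history from $s$, it makes an $\mathrm{Opt}$-admissible offer. Under every reply, almost every play whose prefixes are all binding is in $W^\ge$.*

*Proof.* We show by induction that $g_\sigma(h)=v(\mathrm{last}(h))$ for binding $h$. This holds for $h=s$. If it holds for $h$, then (1) gives, for every $\mu\in\sigma(h)$,
$$v(\mathrm{last}(h))\le\mu\cdot g_\sigma(h\,\cdot)\le\mu\cdot v .$$
So $\sigma(h)$ is locally optimal. For tight $\mu$ both inequalities are equalities, so $g_\sigma(ht)=v(t)$ on the support of $\mu$. This completes the induction, and it also shows that $B(\sigma(h))\subseteq\mathrm{Opt}$.

Under any reply, $\mathbb E[f\mid s_0\dots s_n]\ge v(s_n)$ on binding histories of positive probability. The left side converges to $f$ almost surely, by Lévy's theorem. ∎

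A *switching strategy* has a stopping time $\kappa\ge1$, possibly infinite, with the following properties.

- At times $n<\kappa$, the history is binding and the offer is locally optimal.
- At time $\kappa$, the strategy starts afresh from the current state $t$. If the history is still binding, the new strategy is optimal from $t$. Otherwise it guarantees $v(t)-\gamma(D)/2$, where $D$ is the last offer made.

**Lemma 4.2.** *Fix a switching strategy from $s$ and a reply. Suppose that almost every play with $\kappa=\infty$ is in $W^\ge$. Then $\mathbb Ef\ge v(s)$. The inequality is strict if one of the following events has positive probability:*

1. *the reply selects a non-tight distribution at some time $n<\kappa$;*
2. *$\kappa<\infty$, the history at time $\kappa$ is binding, and the new strategy is strictly optimal;*
3. *$\kappa=\infty$ and the play is in $W^>$.*

*Proof.* Let $R_n=v(s_n)$ for $n<\kappa$, and $R_n=\mathbb E[f\mid s_0\dots s_\kappa]$ for $n\ge\kappa$. Consider a time $n<\kappa$, with offer $D$ and selected distribution $\mu$.

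If $\mu$ is tight, the next history is binding. Then $R_{n+1}\ge v(s_{n+1})$, with strict inequality on event 2, and the conditional expectation of $v(s_{n+1})$ is $R_n$.

If $\mu$ is not tight, then $R_{n+1}\ge v(s_{n+1})-\gamma(D)/2$. The conditional expectation of $R_{n+1}$ is then at least $R_n+\gamma(D)/2$.

So $R$ is a bounded submartingale, and its limit satisfies $\mathbb ER_\infty\ge v(s)$. This inequality is strict if event 1 or event 2 has positive probability. Finally,
$$\mathbb Ef=\mathbb ER_\infty+\mathbb E\big[(f-R_\infty)\,\mathbf 1_{\kappa=\infty}\big].$$
On $\{\kappa=\infty\}$ we have $R_\infty=\lim v(s_n)$. So the last term is nonnegative, and it is positive if event 3 has positive probability. ∎

### 4.1 Algorithms for optimal strategies

Suppose that every state of $Y\subseteq S$ has a $Y$-admissible offer. We then define an offer game $G_Y$ on $Y\cup\{\top\}$, where $\top$ is absorbing. Each $Y$-admissible offer $D$ gives an offer $D^\top$ of $G_Y$: in every $\mu\in D$, move the mass outside $B(D)$ to $\top$. The controller wins a play of $G_Y$ if $\top$ occurs infinitely often, or if a suffix without $\top$ is in $W^\ge$.

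Plays of $G_Y$ before $\top$ correspond, with the same probabilities, to binding histories of the original game.

**Proposition 4.3.** *(a) Let $\mathrm{Opt}\subseteq Y$ and $s\in\mathrm{Opt}$. Then $s$ has a $Y$-admissible offer. If $G_Y$ is defined, the controller wins it almost surely from $s$.*

*(b) If $G_Y$ is defined and the controller wins it almost surely from every state, then $Y\subseteq\mathrm{Opt}$.*

*Proof.* (a) Let $\sigma$ be optimal from $s$. By Lemma 4.1, its offers at binding histories are $Y$-admissible, so $h\mapsto\sigma(h)^\top$ is a strategy in $G_Y$. Every reply to it lifts to a reply to $\sigma$. By Lemma 4.1 again, almost every play reaches $\top$ or is in $W^\ge$.

(b) Follow an almost-surely winning strategy of $G_Y$, playing $D$ where it plays $D^\top$. Let $\kappa$ be the first time at which the history is not binding. At that time, switch to a strategy that is within $\gamma(D)/2$ of the value, where $D$ is the last offer. This is a switching strategy. Under every reply, almost every play with $\kappa=\infty$ is in $W^\ge$. By Lemma 4.2 the strategy is optimal. ∎

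### 4.2 Algorithms for strictly optimal strategies

Let $N\subseteq\mathrm{Opt}$ and $U=\mathrm{Opt}\setminus N$. We think of $N$ as the states already known to be in $\mathrm{Str}$. For an $\mathrm{Opt}$-admissible offer $D$, put
$$D^N=\{\mu\in D:\ \mu\text{ is tight and }\mu(N)=0\}.$$
These are the options that concede nothing to the controller. Their supports lie in $U$.

A state of $U$ is *forced* if it has an $\mathrm{Opt}$-admissible offer with $D^N=\emptyset$. If no state of $U$ is forced, we define an offer game $H_N$ on $U$. Its offers are the sets $D^N$, and its objective is $W^>$. Every state of $U$ has such an offer, by Lemma 4.1.

In the original game the opponent may use options outside $D^N$, and the controller may not notice. A guarantee that holds only almost surely in $H_N$ says nothing about the resulting plays. A promise does, because (P3) covers every play.

**Proposition 4.4.** *(a) If $N\subseteq\mathrm{Str}$, every forced state is in $\mathrm{Str}$.*

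*(b) If $N\subseteq\mathrm{Str}$ and $H_N$ is defined, every state of positive value in $H_N$ is in $\mathrm{Str}$.*

*(c) Suppose that $H_N$ is defined and that, from every state of $H_N$, every strategy has a reply with $\Pr(W^>)=0$. Then $\mathrm{Str}\subseteq N$.*

*Proof.* In (a) and (b) we build switching strategies that make $\mathrm{Opt}$-admissible offers before time $\kappa$. If the history at time $\kappa$ is binding, the current state is in $\mathrm{Opt}$. We then switch to a strictly optimal strategy if that state is in $N$, and to an optimal one otherwise. If the history is not binding, we switch to a strategy within half the last gap of the value.

(a) Make an offer with $D^N=\emptyset$ and take $\kappa=1$. The selected distribution is not tight, or it enters $N$ with positive probability. So event 1 or event 2 of Lemma 4.2 has positive probability.

(b) Let $s$ have positive value in $H_N$. By Lemma 3.1, that game has a $(\mathrm{Pre},W^>)$-promise $z$ from $(s,c)$, for some $c>0$. Let $\kappa$ be the first time at which the history is not binding, or enters $N$, or has $z=0$. Before time $\kappa$ the history lies in $U^+$, and the controller makes an $\mathrm{Opt}$-admissible offer $D$ such that $D^N$ keeps the promise.

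Fix any reply in the original game. By (P3), every play with $\kappa=\infty$ is in $W^>$, whichever distributions produced it. Thus Lemma 4.2 applies. If event 1 or event 2 has positive probability, then $\mathbb Ef>v(s)$.

Suppose that both have probability zero. Then before time $\kappa$ the reply almost surely selects from $D^N$, since a tight distribution with $\mu(N)>0$ would give event 2 positive probability. So up to time $\kappa$ the history stays binding and in $U$, and $z$ is a submartingale. In particular $\kappa$ is the first zero of $z$. Hence $\Pr(\kappa=\infty)\ge c>0$, and event 3 has positive probability. Again $\mathbb Ef>v(s)$.

(c) Let $s\in U$, and let $\sigma$ be optimal from $s$. By Lemma 4.1, the map $h\mapsto\sigma(h)^N$, on binding histories in $U^+$, gives a strategy in $H_N$. Take a reply to it with $\Pr(W^>)=0$.

This reply selects only tight distributions supported in $U$. So it reaches only binding histories in $U^+$, and it is also a reply to $\sigma$. Under it, $v(s_n)$ is a bounded martingale and $f\le\lim v(s_n)$ almost surely. Therefore $\mathbb Ef\le v(s)$, and $\sigma$ is not strictly optimal. Since strictly optimal strategies are optimal, $s\notin\mathrm{Str}$. ∎

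Propositions 4.3 and 4.4, together with Corollary 3.2, give the following result.

**Theorem 4.5 (Characterisation).** *For every offer game and every bounded prefix-independent Borel payoff, the following assertions hold.*

1. *$\mathrm{Opt}$ is the largest set $Y$ such that $G_Y$ is defined and the controller wins it almost surely from every state.*
2. *$\mathrm{Str}$ is the smallest set $N\subseteq\mathrm{Opt}$ such that $H_N$ is defined and has value $0$ at every state.*

**Example 4.6.** Consider hide-or-run, with states $s$, *home* and *hit*.

For the runner, $v(s)=1$. His only locally optimal move at $s$ is to hide. In $G_S$ the thrower can then wait forever, so $s\notin\mathrm{Opt}$.

For the thrower, $v(s)=v(\textit{home})=0$, $v(\textit{hit})=1$, and $\mathrm{Opt}=S$. If she throws with probability $x>0$, the runner's move "run" is not tight. So $H_\emptyset$ has an offer consisting of one distribution, which stays at $s$ with probability $1-x$. By choosing $x$ summably small, she stays at $s$ forever with positive probability. Hence $s\in\mathrm{Str}$. This offer is not available for $x=0$, which is why we allow families of offers that are not closed.

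## 5. Algorithms for Model Checking

In this section we write the tests of Section 4 as sentences over the reals, and then apply them to the logic. We use two facts about formulas with a fixed number of quantifier blocks, with coefficients in binary and degrees in unary [25, 4].

- (R1) The truth of such a sentence is decidable in PSPACE.
- (R2) Such a formula of length $L$ is equivalent to a quantifier-free formula whose polynomials have degree less than $2^{L^c}$. The constant $c$ depends only on the number of blocks.

We call a formula *short* if it can be built in polynomial time and its number of quantifier blocks is bounded by an absolute constant.

### 5.1 Algorithms for the thresholds

The direct formula for $F_d$ has a number of alternations that grows with $d$. We avoid this by separating the discount factors with a degree bound, an idea used for approximation in [3].

**Lemma 5.1.** *Suppose that the relation $w=\mathrm{Pre}\,u$ has a short formula, possibly with real parameters as further free variables. Then the relation $y=\mathrm{val}_f$ has a short formula, for parity and for average payoffs. The rewards may be among the parameters.*

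*Proof.* Let $\Phi(\lambda,y,\eta)$ say that the solution of (3), or of (4), is within $\eta$ of $y$. This formula is short. For average payoffs, Lemma 3.5(a) shows that $y=\mathrm{val}_f$ is expressed by
$$\forall\eta>0\ \ \exists\lambda_0>0\ \ \forall\lambda\in(0,\lambda_0):\ \Phi(\lambda,y,\eta).$$

For parity payoffs, apply (R2) to $\Phi$, and let $K=2^{L^c}$ be the resulting bound on degrees. Fix real values for $y$, $\eta$ and the parameters. Each polynomial of the quantifier-free formula becomes a polynomial in $\lambda$.

If such a polynomial is nonzero, its sign for separated $\lambda$ is the sign of the coefficient whose exponent vector $(i_1,\dots,i_d)$ is lexicographically least. Now consider the curve
$$\lambda_k=\varepsilon^{K^{d-k}}\qquad(1\le k\le d).$$
Since all $i_k<K$, the exponents $\sum_ki_kK^{d-k}$ are ordered lexicographically. So the same coefficient determines the sign along the curve, for small $\varepsilon>0$.

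Hence $\Phi$ holds for separated $\lambda$ if and only if it holds on the curve for all small $\varepsilon$. By Lemma 3.4, $v_\lambda$ converges to the value along the curve. Repeated squaring describes the curve with $O(d\log K)$ equations. The statement that $v_\lambda$ converges to $y$ along it is therefore short. ∎

Fix a game structure and a coalition. The allowed mixed moves $x$ form a simplex or a product of simplices. The entries of $\mu_b=\delta(s,x,b)$ are explicit polynomials in $x$, for each of the polynomially many pure joint moves $b$. So $\mathrm{Pre}$ has a short formula, and by Lemma 5.1 so does the value $v$.

With $v$ as a parameter, we have
$$\mu_b\text{ is tight}\iff\mu_b\cdot v=v(s),\qquad 
t\in B(D)\iff\bigvee_b\big(\mu_b\text{ is tight}\ \wedge\ \mu_b(t)>0\big).$$
For explicit sets $Y$, $\mathrm{Opt}$ and $N$, admissibility and membership in $D^N$ are thus quantifier-free conditions of polynomial size. The entries of $D^\top$ are given by case distinctions. It follows that the operators $\mathrm{Pre}$ of $G_Y$ and $H_N$ have short formulas with parameter $v$.

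It remains to turn the objectives of these games into payoffs of the kinds covered by Lemma 5.1.

**Parity payoffs.** Here $f$ is the indicator of a parity objective $W$. We first compute the sets $\{v=0\}$ and $\{v=1\}$.

The objective $W^\ge$ says that $W$ holds or $\{v=0\}$ is visited infinitely often. So $G_Y$ is a parity game, once $\top$ and the states with $v=0$ receive a new largest even colour. We say that a state *fails* if its value in this game is less than $1$.

The objective $W^>$ says that $W$ holds and $\{v=1\}$ is visited finitely often. So $H_N$ is a parity game, once the states with $v=1$ receive a new largest odd colour. We say that a state *gains* if its value in this game is positive.

**Average payoffs.** Here we assume $r\in[0,1]^S$, after rescaling. Give both derived games the rewards $r-v$, with reward $0$ at $\top$. Let $f'$ be their lower or upper average, according to the kind of $f$.

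Under locally optimal offers, $v(s_n)$ is a bounded submartingale. So in both games, almost every play that avoids $\top$ has $v(s_n)$ convergent, and then $f'=f-\lim v(s_n)$. Up to null sets, the objective of $G_Y$ is therefore $\{f'\ge0\}$, and that of $H_N$ is $\{f'>0\}$.

We say that a state *fails* if $\mathrm{val}_{f'}<0$ there in $G_Y$. It *gains* if $\mathrm{val}_{f'}>0$ there in $H_N$.

For both kinds of payoff, the following assertions hold.

- The controller does not win $G_Y$ almost surely from a state that fails. If no state fails, the controller wins almost surely from every state, by Corollary 3.2 or Lemma 3.5(b).
- A state that gains has positive value for $W^>$ in $H_N$. For averages, this is because $f'\le1$ gives $\Pr(f'>0)\ge\mathbb Ef'$. If no state gains, the hypothesis of Proposition 4.4(c) holds, by Corollary 3.2 or Lemma 3.5(c).

The algorithm has two phases.

1. Start with $Y=S$. If some state of $Y$ has no $Y$-admissible offer, remove it. Otherwise, if some state fails in $G_Y$, remove it. Repeat until neither rule applies.
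2. Take the final $Y$ as $\mathrm{Opt}$, and start with $N=\emptyset$. If some state is forced, add it to $N$. Otherwise, if some state gains in $H_N$, add it. Repeat until neither rule applies.

Phase 1 maintains $\mathrm{Opt}\subseteq Y$ by Proposition 4.3(a), and it ends with equality by Proposition 4.3(b). Phase 2 maintains $N\subseteq\mathrm{Str}$ by Proposition 4.4(a) and (b), and it ends with equality by Proposition 4.4(c).

**Complexity.** Each phase has at most $|S|+1$ rounds, with $O(|S|)$ tests per round. A test asserts that there is a valuation $v$ that is the value of the original game and satisfies one further short condition. For failing and gaining, that condition comes from Lemma 5.1 applied to the derived game. Each test is thus a short sentence, and (R1) decides it. The same holds for the comparison of $v(s)$ with a rational number. Together with (2), this proves the following result.

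**Theorem 5.2 (Decision complexity for exact thresholds).** *Given a game structure, a shared or individual coalition, and a parity payoff or an average payoff with rational rewards, the sets $\mathrm{Opt}$ and $\mathrm{Str}$ can be computed in polynomial space. Given also a state $s$ and a rational $q$, the following are decidable in PSPACE:*

1. *whether $v(s)<q$, $v(s)=q$ or $v(s)>q$;*
2. *whether the coalition has a strategy with $\mathbb Ef\ge q$ against all strategies of the other agents;*
3. *whether the coalition has a strategy with $\mathbb Ef>q$ against all strategies of the other agents.*

### 5.2 Algorithms for the logic

We label the states with the state subformulas they satisfy, from the inside out. Boolean connectives are immediate. Consider $\langle\!\langle C\rangle\!\rangle\mathrm P_{\bowtie q}\,\psi$, and treat the state subformulas of $\psi$ as propositions. If $\bowtie$ is $\le$ or $<$, replace $\psi$ by $\neg\psi$ and $q$ by $1-q$, and reverse the comparison.

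Translate $\psi$ into a deterministic parity automaton, and form its product with the game structure. Because the automaton is deterministic, its state is a function of the history. Strategies in the product and in the original structure therefore correspond, for both kinds of randomisation, and they give the same probabilities. Theorem 5.2 now decides the formula at each state.

**Complexity.** For PATL the automaton has constant size. For an LTL formula it has doubly exponentially many states and exponentially many colours, and it can be built in doubly exponential time [24]. We obtain the main result.

**Theorem 5.3 (Decision complexity for model checking).** *On concurrent stochastic game structures, model checking is in PSPACE for PATL and in 2EXPSPACE for PATL\*. This holds for shared and for individual randomisation, and whether strategies observe only the states or also all past moves.*

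By Theorem 5.2, the same bounds hold if we add operators that compare the value itself with a threshold, such as limit-sure operators. They also hold if we add operators that bound an expected long-run average reward.

## 6. Conclusion: Possible Applications and Open Problems

We have shown that the case in which a threshold equals the value reduces to polynomially many value computations in derived games. We indicate three possible applications.

- *Exact verification.* Numerical methods can settle a formula whose thresholds differ from the values. The procedures of Section 5 decide the remaining cases, whose outcome can affect every enclosing subformula.
- *Distributed controllers.* Components without a common source of randomness can be checked against all $\omega$-regular specifications, within the same upper bounds as a central controller.
- *Classical stochastic games.* Theorem 5.2 decides whether a player has an exactly optimal strategy for the long-run average payoff. This includes recursive games, where rewards are nonzero only at absorbing states.

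**Open Problems.** Our bounds are not known to be tight. Model checking PATL is at least as hard as the square-root-sum problem [17], and PATL\* inherits 2EXPTIME-hardness from LTL games [1]. We have not treated expected total rewards, which are not prefix-independent. Finally, our strategies depend on a history that all agents see, and the method does not cover agents who remember moves that are hidden from the others.
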